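\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The projection method for flows with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the projection method as a time discretization of the incompressible Euler equations with a free surface, in dimension two or three and with vorticity. We prove that the classical method, in which the pressure vanishes at the surface, diverges for generic smooth data. We then replace this condition by a linear oblique condition with a coefficient $\theta\tau^2$, where $\tau$ is the time step. A step still requires only one Poisson problem, and no filter or artificial viscosity is used. For $\theta>\frac14$ we prove uniform Sobolev bounds and convergence of order one, as long as the exact solution is smooth and satisfies the Taylor sign condition. For $\theta<\frac14$ the scheme is linearly unstable at rest.
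\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

Computing the motion of a liquid with a free surface is a basic task in coastal engineering, in naval hydrodynamics and in computer graphics. When viscosity and surface tension are neglected, the velocity $v$ and the pressure $p$ satisfy
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t v+v\cdot\nabla v=-\nabla p-ge_d,\qquad \dv v=0 &&\text{in }\Omega(t),\\
&p=0 &&\text{on }\Sigma(t),
\end{aligned}\right.
\end{equation}
where the surface $\Sigma(t)$ of the fluid domain $\Omega(t)$ moves with the fluid. We consider a horizontally periodic layer above a flat impermeable bottom. The problem is ill-posed in general \cite{Ebin}, but it is locally well-posed under the Taylor sign condition $-\partial_np>0$ on $\Sigma(t)$. See \cite{Wu} for potential flows and \cite{CL,Lindblad,CS,WZZZ,IPTT} for flows with vorticity.

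\medskip

The standard way to advance \eqref{euler} in time goes back to Harlow and Welch \cite{HW}, Chorin \cite{Chorin} and Temam \cite{Temam}. It underlies volume-of-fluid codes \cite{HN}, particle methods \cite{KO} and the solvers used in graphics \cite{Bridson}. The particles first fly freely during a time $\tau$, which gives a domain $\Omega^{n+1}$ and a velocity $v^*$. A pressure then restores incompressibility:
\begin{equation}\label{projection}
v^{n+1}=v^*-\tau(\nabla p^{n+1}+ge_d),\qquad \dv v^{n+1}=0\quad\text{in }\Omega^{n+1},
\end{equation}
with $p^{n+1}=0$ on $\Sigma^{n+1}$. In a fixed domain, splittings of this kind are well understood \cite{EM,CHMM,GMS}. With an inviscid free surface we know of no theorem on their convergence or divergence. The difficulty is that the transport step gives the surface only the regularity of the trace of the velocity. This is half a derivative less than the energy estimates for \eqref{euler} require.

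\medskip

The closest convergence results that we know of concern other schemes, and they rely on smoothing. Beale, Hou and Lowengrub \cite{BHL} and Hou and Zhang \cite{HZ} treat boundary integral methods for potential flows, stabilized by filtering. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} construct solutions with vorticity by an Euler step combined with transport, regularizing the surface and the velocity at each step; see \cite{LZ} for compressible liquids. In practice, larger time steps are obtained by treating the weight of the surface displacement implicitly \cite{Casulli,KMM}. Energy stability for a method of this type was proved for Stokes flow in \cite{TLLA}.

\medskip

We consider \eqref{projection} with the boundary condition
\begin{equation}\label{robin}
p^{n+1}=\theta\tau^2\Big(q^n\cdot\nabla p^{n+1}-\tfrac12|q^n|^2\Big)\quad\text{on }\Sigma^{n+1}.
\end{equation}
Here $\theta\ge0$, and $q^n$ is the previous pressure gradient, carried by the particles. The classical method is the case $\theta=0$. Since $q^n$ is almost normal and points into the fluid, \eqref{robin} is close to a Robin condition, in the spirit of \cite{Casulli,KMM}. It is linear in $p^{n+1}$, and its particular form avoids any loss of derivatives. We obtain three results.
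\begin{itemize}
\item For $\theta>\frac14$, the scheme converges with order one to every smooth solution that satisfies the Taylor condition, and it is uniformly bounded in every Sobolev space (Theorem \ref{main}). The solution may be large, rotational and overturning, and the time interval is arbitrary.
\item For $\theta=0$, the smooth initial velocities for which the scheme converges in $H^4$, even on a short time interval, form a meagre set (Theorem \ref{diverge}).
\item For $\theta<\frac14$, the linearized scheme at rest diverges for an explicit smooth datum (Proposition \ref{threshold}).
\end{itemize}
The value $\frac14$ is the familiar stability threshold of Newmark's method \cite{Newmark}. We do not decide the case $\theta=\frac14$, and for $0<\theta<\frac14$ our negative result is only linear. We also do not discretize in space. In a code, the mesh cuts off the unstable frequencies of the classical method when $\tau$ is small enough compared with the mesh size.

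\medskip

The main point of the convergence proof is a discrete energy in which the surface is measured in the dual norm of the Robin problem. This norm is weaker than the usual one by half a derivative at frequencies above $\tau^{-2}$, which is exactly the regularity that the transport step can deliver. The other tools are known. We use the good unknowns of Alinhac \cite{Alinhac} in Lagrangian variables, as in \cite{GW}, and the Cauchy invariants, as in \cite{KTV}. As in Holden, Lubich and Risebro \cite{HLR}, convergence in low norms controls the constants of the estimate in a high norm.

\medskip

Section \ref{s2} sets up the Lagrangian formulation. In Section \ref{s3} we define the scheme and prove the energy estimate. Section \ref{s4} contains the error estimate and the convergence theorem, and Section \ref{s5} the two instability results. The elliptic and commutator estimates are collected in the appendix.

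\subsection{Notations and assumptions}

\begin{itemize}
\item We take $d\in\{2,3\}$, $g\geq0$ and $\T=(\R/2\pi\mathbb Z)^{d-1}$. The reference domain is $D=\T\times(0,1)$, with top $\Gamma=\T\times\{1\}$ and bottom $\Gamma_b=\T\times\{0\}$. Derivatives in the first $d-1$ variables are called tangential and are written $\partial'$ or $\nabla'$.

\item $\|\cdot\|_k$ is the norm of $H^k(D)$ and $|\cdot|_r$ that of $H^r(\Gamma)$. We use freely the Moser inequalities, the embedding $H^k\subset W^{k-2,\infty}$, the bound $|\partial'^\beta f|_{-1/2}\le C\|f\|_{|\beta|}$ for $\beta\neq0$, and the fact that Lipschitz functions are multipliers of $H^{\pm1/2}(\Gamma)$.

\item A \emph{configuration} is a smooth map $X:\overline D\to\T\times\R$ such that $X-\mathrm{id}$ is periodic, $X_d=0$ on $\Gamma_b$ and $J=\det\nabla X>0$. We write $\|X\|_k$ for $\|X-\mathrm{id}\|_k$.

\item With $A=(\nabla X)^{-1}$, the Eulerian derivatives are $\partial_i^X=\sum_kA_{ki}\partial_k$. They define $\nabla^X$, $\dv^X$ and $\Delta^X$. For a vector field, $\nabla^XV=(\nabla V)A$ has entries $\partial^X_jV_i$.

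\item The vector $N=JA^Te_d$ is orthogonal to $\partial_1X,\dots,\partial_{d-1}X$. If $w_d=0$ on $\Gamma_b$, Green's formula reads
\begin{equation}\label{green}
\int_DJ\,w\cdot\nabla^X\varphi=\int_\Gamma\varphi\,w\cdot N-\int_DJ\varphi\dv^Xw .
\end{equation}

\item A \emph{state} is a pair $(X,V)$, where $X$ is a configuration and $V$ is smooth, with $\dv^XV=0$ and $V_d=0$ on $\Gamma_b$. Its Cauchy invariant is $\omega_{kl}=\partial_kV\cdot\partial_lX-\partial_lV\cdot\partial_kX$.

\item We set $t_n=n\tau$ and $\eps=\theta\tau^2$.
\end{itemize}

\section{The Lagrangian system}\label{s2}

In Lagrangian variables, \eqref{euler} is the following evolution equation for a state:
\begin{equation}\label{lag}
\partial_tX=V,\qquad \partial_tV=-Q-ge_d,\qquad Q=\nabla^XP,\qquad P=0\ \text{ on }\Gamma .
\end{equation}
Put $M=\nabla^XV$. Since $\tr M=0$, the Jacobian $J$ is independent of time and $\partial_tN=-M^TN$. Let $\cD(X,F)$ be the solution of
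\[
\Delta^XP=F\ \text{ in }D,\qquad P=0\ \text{ on }\Gamma,\qquad \partial_d^XP=-g\ \text{ on }\Gamma_b .
\]
The pressure in \eqref{lag} is $\cP(X,V):=\cD(X,-\tr M^2)$, and we write $\cQ(X,V)=\nabla^X\cP(X,V)$. On $\Gamma$ we have $Q=-\mu N$, where
\begin{equation}\label{mu}
\mu=-\frac{Q\cdot N}{|N|^2}.
\end{equation}
A \emph{regular solution} on $[0,T]$ is a smooth solution of \eqref{lag} that satisfies the Taylor condition $\mu>0$ on $[0,T]\times\Gamma$.

To compare two flows we use the following formula.

\begin{lemma}\label{linearize}
Let $X,\tilde X$ be configurations and $f,\tilde f$ be functions, all bounded in $H^4$, with Jacobians bounded from below. Put $a=\tilde X-X$ and $\sigma=\|a\|_4+\|\tilde f-f\|_4$. Then, in $L^2(D)$,
\[
\nabla^{\tilde X}\tilde f-\nabla^Xf=\nabla^X\big(\tilde f-f-a\cdot\nabla^Xf\big)+(a\cdot\nabla^X)\nabla^Xf+O(\sigma^2).
\]
\end{lemma}

\begin{proof}
Since $\tilde A-A=-A(\nabla a)A+O(|\nabla a|^2)$, the $i$-th component of the left side is $\partial_i^X(\tilde f-f)-\partial_i^Xa\cdot\nabla^Xf+O(\sigma^2)$. The formula follows because the operators $\partial_i^X$ commute.
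\end{proof}

\section{A splitting scheme}\label{s3}

Given a state $(X^0,V^0)$, put $P^0=\cP(X^0,V^0)$ and $Q^0=\cQ(X^0,V^0)$. The scheme \eqref{projection}--\eqref{robin} defines states $(X^n,V^n)$ by
\begin{equation}\label{scheme}
\left\{\begin{aligned}
&X^{n+1}=X^n+\tau V^n,\\
&V^{n+1}=V^n-\tau(Q^{n+1}+ge_d),\qquad Q^{n+1}=\nabla^{X^{n+1}}P^{n+1},\\
&P^{n+1}=\eps\big(Q^n\cdot Q^{n+1}-\tfrac12|Q^n|^2\big)\quad\text{on }\Gamma .
\end{aligned}\right.
\end{equation}
We write $J^n$, $N^n$, $M^n$ and $\nabla^n=\nabla^{X^n}$ for the quantities attached to $(X^n,V^n)$, and we define $\mu^n$ by \eqref{mu}.

\subsection{The transport step}

\begin{lemma}\label{algebra}
The pair $(X^{n+1},V^{n+1})$ satisfies the divergence and bottom conditions of a state if and only if
\begin{equation}\label{poisson}
\Delta^{X^{n+1}}P^{n+1}=F^{n+1}:=-\tr\big[(M^n)^2(I+\tau M^n)^{-1}\big],\qquad Q^{n+1}_d=-g\ \text{ on }\Gamma_b .
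\end{equation}
Moreover,
\begin{equation}\label{normal}
N^{n+1}=\det(I+\tau M^n)\,(I+\tau M^n)^{-T}N^n,
\end{equation}
and the Cauchy invariant $\omega$ does not depend on $n$.
\end{lemma}

\begin{proof}
We have $\nabla X^{n+1}=(I+\tau M^n)\nabla X^n$, which gives \eqref{normal}. It also gives $\nabla^{n+1}V^n=M^n(I+\tau M^n)^{-1}$. The trace of this matrix is $\tau F^{n+1}$ because $\tr M^n=0$, and \eqref{poisson} follows. Finally,
\[
V^{n+1}\cdot\partial_lX^{n+1}=V^n\cdot\partial_lX^n+\tau\,\partial_l\big(\tfrac12|V^n|^2-P^{n+1}-gX^{n+1}_d\big),
\]
and $\omega$ is the curl of this covector field.
\end{proof}

\subsection{The pressure step}

Until the end of Section \ref{s4} we fix $\theta>\frac14$, a regular solution $(X,V)$ on $[0,T]$, and an integer $s\ge16$. We put $m=s-4$, so that $m\ge\frac s2+4$. The scheme starts from $(X(0),V(0))$, and we set
\[
\cM_j=\max_{0\le i\le j}\big(1+\|X^i\|_s+\|V^i\|_s\big).
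\]
Let $\delta>0$ be a small constant that depends only on the exact solution. For $K\geq1$ and $t_{n+1}\le T$, our induction hypothesis is that the iterates exist up to the index $n$ and that
\begin{equation}\tag{$H_n$}
\cM_n\le K,\qquad \|X^j-X(t_j)\|_{s-1}+\|V^j-V(t_j)\|_{s-1}\le\delta\quad(0\le j\le n).
\end{equation}
The constants $C$, and those in $O(\cdot)$, depend on the exact solution, $\theta$ and $s$, but \emph{not} on $K$, $n$ or $\tau$. Constants that depend on $K$ are written $C_K$. We always take $\tau\le\tau_0(K)$ with $\tau_0(K)$ small.

\begin{lemma}\label{step}
Under $(H_n)$, the iterate of index $n+1$ exists and is unique. For $1\le j\le n+1$,
\begin{align}
&\|P^j-\cP(X^{j-1},V^{j-1})\|_{m+1}+\|Q^j-Q^{j-1}\|_3\le C\tau,\label{slow}\\
&\|X^j\|_m+\|V^j\|_m+\|P^j\|_m+\|Q^j\|_m\le C,\qquad J^j\ge C^{-1},\qquad\mu^j\ge C^{-1},\label{low}\\
&\|P^j\|_s+\|Q^j\|_{s-1}+\tau\|Q^j\|_s\le C\cM_j .\label{high}
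\end{align}
The bounds \eqref{low} and \eqref{high} also hold for $j=0$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Let $1\le j\le n+1$ and assume the result for smaller indices. By $(H_n)$, we have $X^j-X^{j-1}=O(\tau)$ in $H^{s-1}$ and $F^j+\tr(M^{j-1})^2=O(\tau)$ in $H^{s-2}$. Also $J^j\ge C^{-1}$ if $\delta$ and $\tau$ are small. Proposition \ref{dirichlet} shows that $\tilde P=\cD(X^j,F^j)$ satisfies
\[
\|\tilde P\|_{s-1}\le C,\qquad \|\tilde P-\cP(X^{j-1},V^{j-1})\|_{s-1}\le C\tau .
\]
The equations for $\Psi=P^j-\tilde P$ are $\Delta^{X^j}\Psi=0$ in $D$, $\partial_d^{X^j}\Psi=0$ on $\Gamma_b$, and
\[
\Psi-\eps\,Q^{j-1}\cdot\nabla^j\Psi=\eps\big(Q^{j-1}\cdot\nabla^j\tilde P-\tfrac12|Q^{j-1}|^2\big)\quad\text{on }\Gamma .
\]
The fields $\nabla X^j$ and $Q^{j-1}$ are bounded by $C_K$ in $H^{s-1}\subset W^{m+1,\infty}$. Moreover $Q^{j-1}$ and $N^j$ are uniformly within $C(\delta+\tau)$ of $Q(t_j)$ and $N(t_j)$, so that $-Q^{j-1}\cdot N^j\ge C^{-1}$ on $\Gamma$. By Proposition \ref{oblique} there is a unique smooth solution, and $\|\Psi\|_{m+1}\le C_K\tau^2\le\tau$.

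This proves the first bound in \eqref{slow}, and hence $Q^j=\cQ(X^{j-1},V^{j-1})+O(\tau)$ in $H^m$. The bounds \eqref{low} follow. In particular two consecutive states differ by $O(\tau)$ in $H^m$. Since $\cQ$ is Lipschitz from $H^4\times H^4$ to $H^3$, we get the second bound in \eqref{slow}.

The identity $\tau Q^j=V^{j-1}-V^j-\tau ge_d$ gives $\tau\|Q^j\|_s\le C\cM_j$. The boundary condition then gives
\[
|P^j|_{s-1/2}\le C\eps\big(\|Q^{j-1}\|_s+\|Q^j\|_s\big)\le C\tau\cM_j .
\]
As $\|F^j\|_{s-1}\le C\cM_j$, the rest of \eqref{high} follows from \eqref{tame}. The constants of the previous indices enter this argument only through $C_K$ and $\tau_0(K)$, so $C$ does not grow with $j$.
\end{proof}

\subsection{The energy estimate}

Fix a tangential derivative $\partial=\partial'^\alpha$ with $|\alpha|=s$. For $0\le j\le n+1$ define $\xi^j=\partial X^j$ and
\[
u^j=\partial V^j-M^j\xi^j,\quad \pi^j=\partial P^j-\xi^j\cdot Q^j,\quad w^j=\partial Q^j-(\xi^j\cdot\nabla^j)Q^j,\quad Y^j=\xi^j\cdot N^j|_\Gamma .
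\]
On $\Gamma_b$ we have $\xi^j_d=0$, and $V^j_d$ and $Q^j_d$ are constant. Thus $u^j_d=w^j_d=0$ there. We use the scalar products
\[
(f,h)_j=\int_DJ^jf\cdot h,\qquad 
\langle\varphi,\psi\rangle_j=\int_\Gamma\frac{\varphi\psi}{\mu^j}+\eps\,(\nabla^j\varphi,\nabla^j\psi)_j ,
\]
and we put $\nn{\varphi}_j^2=\langle\varphi,\varphi\rangle_j$. By the Poincar\'e inequality,
\begin{equation}\label{poincare}
\tau\|\varphi\|_1\le C\nn{\varphi}_j .
\end{equation}
Let $\chi^j\in H^1(D)$ be defined by
\begin{equation}\label{chi}
\langle\chi^j,\varphi\rangle_j=\int_\Gamma Y^j\varphi\qquad\text{for all }\varphi\in H^1(D).
\end{equation}
Thus $\nn{\chi^j}_j$ is the dual norm of $Y^j$. The next two lemmas show that $u^j$ and $Y^j$ solve a leapfrog scheme, up to remainders.

\begin{lemma}\label{riesz}
Under $(H_n)$, for $0\le j\le n+1$,
\[
\|w^j-\nabla^j\chi^j\|_0+\|\chi^j\|_0\le C\cM_j .
\]
\end{lemma}

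\begin{proof}
We drop the index $j$. By Proposition \ref{commutator} and \eqref{high}, $\|w-\nabla^X\pi\|_0+\|\pi\|_0\le C\cM$. It is therefore enough to show that $\|\pi-\chi\|_1\le C\cM$. This follows from \eqref{chi} and \eqref{poincare}, with $\varphi=\pi-\chi$, once we know that
\begin{equation}\label{goal}
\langle\pi,\varphi\rangle=\int_\Gamma Y\varphi+O\big(\eps\cM\|\varphi\|_1\big).
\end{equation}
For $j=0$, \eqref{goal} holds because $\pi=\mu Y$ on $\Gamma$ and $\|\pi\|_1\le C$. Let $j\ge1$, and write $Q^-=Q^{j-1}$.

We begin with the interior. By \eqref{poisson} and Proposition \ref{commutator}, $\dv^Xw=\partial F-\xi\cdot\nabla^XF-\mathcal R$, where $\mathcal R$ is a sum of commutator remainders for the components of $Q$. We have $\|F\|_{s-1}+\|Q\|_{s-1}\le C\cM$. One tangential integration by parts in the term $\partial F$, together with \eqref{dual}, gives $\int_DJ\varphi\dv^Xw=O(\cM\|\varphi\|_1)$. Hence \eqref{green} yields
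\begin{equation}\label{interior}
(\nabla^X\pi,\nabla^X\varphi)=\int_\Gamma\varphi\,w\cdot N+O\big(\cM\|\varphi\|_1\big).
\end{equation}

Next we apply $\partial$ to the boundary condition:
\[
\partial P=\eps\big(Q^-\cdot\partial Q+\partial Q^-\cdot(Q-Q^-)+r\big)\quad\text{on }\Gamma .
\]
Here $r$ is a sum of products of two tangential derivatives of $Q$ or $Q^-$, of orders between $1$ and $s-1$ and of total order $s$. In each product the factor of lower order is bounded in $W^{1,\infty}$ by \eqref{low}. So $|r|_{-1/2}\le C\cM$ by \eqref{high}. We also have
\[
|\xi|_{-1/2}\le C\cM,\qquad |\partial Q^-|_{-1/2}+|\partial Q|_{-1/2}\le C\cM/\tau .
\]
For $i<d$, the boundary condition shows that $Q\cdot\partial_iX=\partial_iP=O(\eps)$ in $W^{1,\infty}(\Gamma)$. With \eqref{slow}, this gives in $W^{1,\infty}(\Gamma)$
\[
Q=-\mu N+O(\eps),\qquad Q-Q^-=O(\tau),\qquad Q^-=-\mu N+O(\tau).
\]
Consequently, in $H^{-1/2}(\Gamma)$,
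\[
\partial P=\pi-\mu Y+O(\eps\cM),\quad Q^-\cdot\partial Q=-\mu\,w\cdot N+O(\cM),\quad \partial Q^-\cdot(Q-Q^-)=O(\cM).
\]
We obtain $\eps\,w\cdot N=Y-\pi/\mu+O(\eps\cM)$ in $H^{-1/2}(\Gamma)$. Inserting this in \eqref{interior} proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{leapfrog}
Under $(H_n)$, for $0\le j\le n$ and $\varphi\in H^1(D)$,
\begin{align}
&\|u^{j+1}-u^j+\tau\nabla^{j+1}\chi^{j+1}\|_0\le C\tau\cM_{j+1},\label{kick}\\
&\Big|\int_\Gamma(Y^{j+1}-Y^j)\varphi-\tau(u^j,\nabla^j\varphi)_j\Big|\le C\tau\cM_j\big(\|\varphi\|_0+\tau\|\varphi\|_1\big).\label{drift}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial V^{j+1}-\partial V^j=-\tau\partial Q^{j+1}$ and $\xi^{j+1}-\xi^j=\tau\partial V^j$. Also $M^{j+1}-M^j=O(\tau)$ in $L^\infty$. Thus $u^{j+1}-u^j=-\tau w^{j+1}+O(\tau\cM_{j+1})$ in $L^2$, and Lemma \ref{riesz} gives \eqref{kick}.

Since $\xi^{j+1}=(I+\tau M^j)\xi^j+\tau u^j$, formula \eqref{normal} gives the exact relation
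\[
Y^{j+1}=\det(I+\tau M^j)\,Y^j+\tau\,u^j\cdot N^{j+1}.
\]
In $W^{1,\infty}$, the determinant is $1+O(\tau^2)$ and $N^{j+1}=N^j+O(\tau)$. As $|Y^j|_{-1/2}+|u^j|_{-1/2}\le C\cM_j$, we get
\[
Y^{j+1}-Y^j=\tau\,u^j\cdot N^j+O(\tau^2\cM_j)\quad\text{in }H^{-1/2}(\Gamma).
\]
By Proposition \ref{commutator}, $\|\dv^{X^j}u^j\|_0\le C\cM_j$. Now \eqref{drift} follows from \eqref{green}.
\end{proof}

\begin{prop}\label{energy}
There is a constant $K_0$, independent of $K$, $n$ and $\tau$, such that $(H_n)$ implies $\cM_{n+1}\le K_0$.
\end{prop}

\begin{proof}
For each $\alpha$ define
\[
E^j_\alpha=(u^j,u^j)_j+\nn{\chi^j}_j^2+\tau(u^j,\nabla^j\chi^j)_j .
\]
The last term is at most $\theta^{-1/2}(u^j,u^j)_j^{1/2}\nn{\chi^j}_j$ in absolute value. Therefore
\[
E_\alpha^j\ge\Big(1-\frac1{2\sqrt\theta}\Big)\big((u^j,u^j)_j+\nn{\chi^j}_j^2\big).
\]
This is where we need $\theta>\frac14$. Put
\[
\cE_j=1+\|X^j\|_s^2+\sum_{|\alpha|=s}E_\alpha^j,\qquad \cE_j^*=\max_{i\le j}\cE_i .
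\]
We have $\|\partial V^j\|_0\le\|u^j\|_0+C\|X^j\|_s$, and the Cauchy invariant is that of the initial state. Proposition \ref{normalder} then gives $\cM_j^2\le C\cE^*_j$.

In the following computation, $\simeq$ denotes equality up to $O(\tau\cE^*_{j+1})$. By \eqref{slow} and \eqref{low}, the coefficients of $(\cdot,\cdot)_j$, $\langle\cdot,\cdot\rangle_j$ and $\nabla^j$ change uniformly by $O(\tau)$ from $j$ to $j+1$. From \eqref{kick},
\[
(u^{j+1},u^{j+1})_{j+1}-(u^j,u^j)_j\simeq-\tau\big(u^{j+1}+u^j,\nabla^{j+1}\chi^{j+1}\big)_{j+1}.
\]
From \eqref{chi},
\[
\nn{\chi^{j+1}}_{j+1}^2-\nn{\chi^j}_j^2=\int_\Gamma(Y^{j+1}-Y^j)(\chi^{j+1}+\chi^j)+\langle\chi^j,\chi^{j+1}\rangle_j-\langle\chi^j,\chi^{j+1}\rangle_{j+1}.
\]
The last two terms cancel up to $O(\tau\cE^*_{j+1})$. We apply \eqref{drift} with $\varphi=\chi^{j+1}+\chi^j$. By Lemma \ref{riesz} and \eqref{poincare}, $\|\varphi\|_0+\tau\|\varphi\|_1\le C(\cE_{j+1}^*)^{1/2}$, and so
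\[
\nn{\chi^{j+1}}_{j+1}^2-\nn{\chi^j}_j^2\simeq\tau(u^j,\nabla^j\chi^j)_j+\tau(u^j,\nabla^{j+1}\chi^{j+1})_{j+1}.
\]
Adding the two relations, we find $E_\alpha^{j+1}\simeq E_\alpha^j$. Clearly $\|X^{j+1}\|_s^2\simeq\|X^j\|_s^2$ as well. Hence $(1-C\tau)\cE^*_{j+1}\le\cE_j^*$ for $j\le n$. Finally $\cE_0\le C$, because $\nn{\chi^0}_0^2\le\int_\Gamma\mu^0|Y^0|^2$. We conclude that $\cE^*_{n+1}\le Ce^{2CT}$.
\end{proof}

\section{Error estimates}\label{s4}

\subsection{The error in $L^2$}

Once the iterates are bounded in $H^s$, the right side of \eqref{robin} can be treated as a consistency error. We then use the energy of the linearized Euler equations.

\begin{prop}\label{error}
Under $(H_n)$, for $0\le j\le n+1$,
\[
\|X^j-X(t_j)\|_0+\|V^j-V(t_j)\|_0\le C\tau .
\]
\end{prop}

\begin{proof}
Put $a^j=X^j-X(t_j)$, $b^j=V^j-V(t_j)$ and $\sigma_j=\tau+\|a^j\|_4+\|b^j\|_4$. Define
\[
U^j=b^j-M(t_j)a^j,\qquad \Pi^j=P^j-P(t_j)-a^j\cdot Q(t_j),\qquad Z^j=a^j\cdot N(t_j)|_\Gamma .
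\]
Then $U^j_d=0$ on $\Gamma_b$. We use the energy
\[
\cF_j=\int_DJ(0)|U^j|^2+\int_\Gamma\mu(t_j)|Z^j|^2+\|a^j\|_0^2 ,
\]
which is bounded and controls $\|a^j\|_0^2+\|b^j\|_0^2$. In every Sobolev norm,
\[
a^{j+1}-a^j=\tau b^j+O(\tau^2),\qquad b^{j+1}-b^j=-\tau\big(Q^{j+1}-Q(t_{j+1})\big)+O(\tau^2).
\]
By \eqref{slow} and Proposition \ref{dirichlet}, $\|P^{j+1}-P(t_{j+1})\|_4+\|a^{j+1}\|_4\le C\sigma_j$. In particular $\|\Pi^{j+1}\|_0\le C\sigma_j$. Lemma \ref{linearize}, applied to the pressure and to the velocity, gives in $L^2(D)$
\begin{align*}
U^{j+1}-U^j&=-\tau\nabla^{X(t_{j+1})}\Pi^{j+1}+\tau\,O\big(\cF_j^{1/2}+\tau+\sigma_j^2\big),\\
\dv^{X(t_{j+1})}U^{j+1}&=O(\sigma_{j+1}^2).
\end{align*}
On $\Gamma$ we have $P^{j+1}=O(\tau^2)$, $\partial_tN=-M^TN$ and $U^{j+1}-U^j=O(\tau)$. Hence, uniformly on $\Gamma$,
\[
\Pi^{j+1}=\mu(t_{j+1})Z^{j+1}+O(\tau^2),\qquad Z^{j+1}-Z^j=\tau\,U^{j+1}\cdot N(t_{j+1})+O(\tau^2).
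\]

We apply the inequality $|x|^2-|x_0|^2\le2x\cdot(x-x_0)$ to each term of $\cF$, and we use \eqref{green} for the term containing $\Pi^{j+1}$. The first two terms of $\cF$ produce the boundary integrals $\mp2\tau\int_\Gamma\mu(t_{j+1})Z^{j+1}\,U^{j+1}\cdot N(t_{j+1})$, which cancel. What remains is
\[
\cF_{j+1}-\cF_j\le C\tau\big(\cF_j+\cF_{j+1}+\tau^2+\sigma_j^3+\sigma_{j+1}^3\big).
\]
By Proposition \ref{energy} and interpolation, $\sigma_j\le\tau+C\cF_j^{(1-4/s)/2}$. Since $\frac32(1-\frac4s)\ge1$, this gives $\sigma_j^3\le C(\tau^3+\cF_j)$. As $\cF_0=0$, the discrete Gronwall lemma yields $\cF_j\le C\tau^2$.
\end{proof}

\subsection{The convergence theorem}

\begin{thm}\label{main}
Let $d\in\{2,3\}$ and $\theta>\frac14$, and let $s\ge16$ be an integer. Let $(X,V)$ be a regular solution of \eqref{lag} on $[0,T]$. There exist $\tau_0,C>0$ such that, for $0<\tau\le\tau_0$, the scheme \eqref{scheme} started from $(X(0),V(0))$ is well defined for all $t_n\le T$ and satisfies
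\[
\|X^n-X(t_n)\|_k+\|V^n-V(t_n)\|_k\le C\tau^{1-k/s},\qquad 0\le k\le s .
\]
\end{thm}

\begin{proof}
Take $K=K_0$, which we may assume to be at least $\cM_0$. Then $(H_0)$ holds. Assume $(H_n)$ with $t_{n+1}\le T$. The next iterate exists by Lemma \ref{step}, and $\cM_{n+1}\le K_0$ by Proposition \ref{energy}. Interpolating between this bound and Proposition \ref{error} gives the stated estimate at the index $n+1$. For $k=s-1$ the error is at most $C\tau^{1/s}$, which is less than $\delta$ if $\tau_0$ is small. So $(H_{n+1})$ holds.
\end{proof}

\begin{remark}
Since $s$ is arbitrary, the order is one in $L^2$ and arbitrarily close to one in every Sobolev norm. If $X(t)$ is an embedding for all $t\in[0,T]$, then so is $X^n$ for small $\tau$, and \eqref{scheme} coincides with the Eulerian scheme \eqref{projection}--\eqref{robin}.
\end{remark}

\section{Instabilities}\label{s5}

\subsection{The classical method}

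In this subsection $\theta=0$. The iterates are then defined, and smooth, as long as $J^n>0$. We show that a bound on $\ell+1$ steps forces a bound on $\ell$ additional derivatives of the initial velocity.

\begin{lemma}\label{backward}
For every $R\geq1$ there is $\tau_1(R)>0$ with the following property. Let $\tau\le\tau_1(R)$ and $\ell\ge1$. Assume that the iterates exist for $n\le\ell+1$ and satisfy
\begin{equation}\label{bounded}
\|X^n\|_4+\|V^n\|_4\le R,\qquad J^n\ge R^{-1},\qquad |Q^n|\ge R^{-1}\ \text{ on }\Gamma .
\end{equation}
Then $\|V^0\|_{4+\ell}$ is bounded by a constant that depends only on $\tau$, $\ell$, $R$, $X^0$ and an upper bound for $\|\omega\|_{3+\ell}$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded by such a constant. Let $4\le k\le3+\ell$ and $L\geq2$, and suppose that $X^0,\dots,X^L$ are bounded in $H^k$. We claim that $X^0,\dots,X^{L-1}$ are bounded in $H^{k+1}$. Starting from $k=4$ and $L=\ell+1$, and using the claim $\ell$ times, we find that $V^0=(X^1-X^0)/\tau$ is bounded in $H^{4+\ell}$.

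We prove the claim by induction on $n$. Let $n\le L-2$, and assume that $X^n$ is bounded in $H^{k+1}$. It suffices to bound $V^n$ in $H^{k+1}$. The fields $V^n$ and $q=Q^{n+1}$ are bounded in $H^k$, since they are given by differences of $X^n$, $X^{n+1}$ and $X^{n+2}$.

Let $z=\partial'^\alpha V^n$ with $|\alpha|=k$. We have $\tr M^n=0$, and the antisymmetric part of $M^n$ is a smooth function of $\nabla X^n$ and $\omega$. Differentiating these relations shows that the trace and the antisymmetric part of $\nabla^nz$ are bounded in $L^2$. Also $z_d=0$ on $\Gamma_b$.

Since $P^{n+1}=0$ on $\Gamma$, we have $q\cdot\partial_iX^{n+1}=0$ there for $i<d$, that is,
\[
q\cdot\partial_iV^n=-\tau^{-1}q\cdot\partial_iX^n\quad\text{on }\Gamma .
\]
Choose $i$ with $\alpha_i\geq1$ and apply the other $k-1$ derivatives. The right side and the commutator on the left are bounded in $H^1(D)$, because $q$, $V^n$ and $\nabla X^n$ are bounded in $H^k$. Thus $|q\cdot z|_{1/2}$ is bounded. On $\Gamma$ the vector $q$ is parallel to $N^{n+1}$ and $|q|\ge R^{-1}$, so $|z\cdot N^{n+1}|_{1/2}$ is bounded too.

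Now $\|N^{n+1}-N^n\|_{W^{1,\infty}}\le C(R)\tau$. Proposition \ref{divcurl} therefore shows that $\|z\|_1$ is at most a bounded quantity plus $C(R)\tau\|z\|_1$. For $\tau\le\tau_1(R)$ we absorb the last term. All tangential derivatives of $V^n$ of order $k+1$ are then bounded in $L^2$, and Proposition \ref{normalder} bounds $\|V^n\|_{k+1}$.
\end{proof}

\begin{thm}\label{diverge}
Let $\theta=0$. Fix a configuration $X^0$ and a sequence of time steps $\tau^{(i)}\to0$. Let $\mathcal V$ be the Fr\'echet space of the smooth fields $V^0$ such that $(X^0,V^0)$ is a state. Let $\mathcal C$ be the set of $V^0\in\mathcal V$ for which there exist $T>0$ and a regular solution $(X,V)$ on $[0,T]$ such that, along this sequence, the iterates are eventually defined for $t_n\le T$ and
\[
\max_{t_n\le T}\big(\|X^n-X(t_n)\|_4+\|V^n-V(t_n)\|_4\big)\longrightarrow0 .
\]
Then $\mathcal C$ is meagre in $\mathcal V$.
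\end{thm}

\begin{proof}
For $R\in\mathbb N$, let $\mathcal B_R$ be the set of $V^0$ such that, for all $i\ge R$, the iterates with step $\tau^{(i)}$ exist and satisfy \eqref{bounded} for $t_n\le R^{-1}$. If $V^0\in\mathcal C$, then \eqref{poisson} and Proposition \ref{dirichlet} show that $Q^n-Q(t_n)\to0$ uniformly. By the Taylor condition, $V^0$ belongs to some $\mathcal B_R$. It remains to prove that each $\mathcal B_R$ is nowhere dense.

Suppose that the closure of $\mathcal B_R$ contains a set $\{V\in\mathcal V:\|V-V_*\|_{3+\ell}<\rho\}$ with $\ell\geq1$ and $\rho>0$. Fix $i\ge R$ such that $\tau^{(i)}\le\tau_1(R)$ and $(\ell+1)\tau^{(i)}\le R^{-1}$. Let $\omega_*$ be the Cauchy invariant of $(X^0,V_*)$. Lemma \ref{backward} gives a uniform $H^{4+\ell}$ bound for the elements of $\mathcal B_R$ with $\|\omega\|_{3+\ell}\le\|\omega_*\|_{3+\ell}+1$.

Let $\mathcal H\subset\mathcal V$ be the space of fields $\nabla^{X^0}\phi$, where $\phi$ is smooth, $\Delta^{X^0}\phi=0$ and $\partial_d^{X^0}\phi=0$ on $\Gamma_b$. Adding an element of $\mathcal H$ does not change $\omega$. By approximation, the uniform bound therefore holds for $V_*+W$ whenever $W\in\mathcal H$ and $\|W\|_{3+\ell}<\rho$. So the norms of $H^{4+\ell}$ and $H^{3+\ell}$ are equivalent on $\mathcal H$. By Rellich's theorem $\mathcal H$ has finite dimension. This is false, since the trace of $\phi$ on $\Gamma$ is arbitrary.
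\end{proof}

\subsection{The threshold $\theta=\frac14$}

Let $g>0$. The rest state $X=\mathrm{id}$, $V=0$, $Q=-ge_d$ is a fixed point of \eqref{scheme}. By Lemma \ref{linearize}, the linearized scheme at this state is
\[
\xi^{n+1}=\xi^n+\tau u^n,\qquad u^{n+1}=u^n-\tau\nabla\pi^{n+1},
\]
where $\pi^n$ is harmonic, $\partial_d\pi^n=0$ on $\Gamma_b$, and $\pi^n+\eps g\,\partial_d\pi^n=g\zeta^n$ on $\Gamma$. Here $\zeta^n=\xi_d^n|_\Gamma$ is the elevation of the surface.

\begin{prop}\label{threshold}
Let $0\le\theta<\frac14$. Take $u^0=0$ and the smooth elevation with Fourier coefficients $\hat\zeta^0(k)=e^{-|k|^{1/4}}$ for $k\neq0$. For every $T>0$, we have $\max_{t_n\le T}|\zeta^n|_0\to\infty$ as $\tau\to0$.
\end{prop}

\begin{proof}
For each $k$ we have $\hat\zeta^1=\hat\zeta^0$ and
\[
\hat\zeta^{n+1}-2\hat\zeta^n+\hat\zeta^{n-1}=-\lambda\hat\zeta^n,\qquad \lambda=\frac{x}{1+\theta x},\qquad x=g\tau^2|k|\tanh|k| .
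\]
Since $\theta<\frac14$, there exist $c,C>0$ such that, for every small $\tau$, some frequency $|k|\le C\tau^{-2}$ satisfies $\lambda\ge4+c$. For this frequency, induction gives $|\hat\zeta^{n+1}|\ge(\lambda-3)|\hat\zeta^n|$ for $n\ge1$. Hence $|\hat\zeta^n(k)|\ge(1+c)^{n-1}\exp(-C^{1/4}\tau^{-1/2})$, and we take $n=\lfloor T/\tau\rfloor$.
\end{proof}

\appendix
\section{}

We collect here the estimates used above. Throughout, $X$ is a configuration with $J\ge R^{-1}$, and $\mathbb A=JAA^T$. Thus $J\Delta^XP=\dv(\mathbb A\nabla P)$ and $N\cdot\nabla^XP=e_d\cdot\mathbb A\nabla P$.

The first statement is standard elliptic regularity with Sobolev coefficients; see for instance \cite{ChS}. It is obtained by differentiating the equation tangentially, estimating the commutators by the Moser inequalities, and reading the normal derivatives from the equation.

\begin{prop}\label{dirichlet}
Let $k\ge4$. On the set where $\|X\|_k+\|F\|_{k-2}\le R$, the map $(X,F)\mapsto\cD(X,F)$ is bounded and Lipschitz from $H^k\times H^{k-2}$ to $H^k$. If $P$ is smooth, $\Delta^XP=F$, $\partial^X_dP=-g$ on $\Gamma_b$ and $\|X\|_4+\|P\|_4\le R$, then
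\begin{equation}\label{tame}
\|P\|_k\le C(R,k)\big(1+\|X\|_k+\|F\|_{k-2}+|P|_{k-1/2}\big).
\end{equation}
\end{prop}

For the oblique problem we need a bound that is uniform in $\eps$.

\begin{prop}\label{oblique}
Let $k\ge2$, and let $q$ and $h$ be smooth on $\overline D$. Assume that $\|\nabla X\|_{W^{k,\infty}}+\|q\|_{W^{k,\infty}}\le R$ and that $-q\cdot N\ge R^{-1}$ on $\Gamma$. For $0<\eps\le\eps_0(R)$, the problem
\[
\Delta^X\Psi=0\ \text{ in }D,\qquad\partial_d^X\Psi=0\ \text{ on }\Gamma_b,\qquad\Psi-\eps\,q\cdot\nabla^X\Psi=h\ \text{ on }\Gamma
\]
has a unique smooth solution, and $\|\Psi\|_k\le C(R,k)\|h\|_k$.
\end{prop}

\begin{proof}
Write $q=-\nu N+\sum_{i<d}\gamma_i\partial_iX$ on $\Gamma$, where $\nu\ge c(R)>0$. The condition on $\Gamma$ becomes
\[
\Psi+\eps\nu\,e_d\cdot\mathbb A\nabla\Psi-\eps\gamma\cdot\nabla'\Psi=h .
\]
Our problem is thus the case $f=0$, $h_1=0$ of
\[
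\eps\int_D(\mathbb A\nabla\Psi-f)\cdot\nabla\varphi+\int_\Gamma\nu^{-1}\big(\Psi-\eps\gamma\cdot\nabla'\Psi-h-\eps h_1\big)\varphi=0\qquad\text{for all }\varphi\in H^1(D).
\]
The bilinear form is bounded on $H^1(D)$. Integration by parts on $\Gamma$ gives $\int_\Gamma\nu^{-1}\varphi\,\gamma\cdot\nabla'\varphi=O(|\varphi|_0^2)$. For small $\eps$ the form is therefore bounded from below by $c\,\eps\|\varphi\|_1^2$. The Lax--Milgram theorem gives a unique solution, which is smooth by the method of difference quotients. Taking $\varphi=\Psi-h$, we obtain
\[
\|\Psi\|_1\le C\big(\|h\|_1+\|f\|_0+|h_1|_{-1/2}\big),
\]
with $C$ independent of $\eps$.

For $1\le|\beta|=j\le k-1$, the function $\partial'^\beta\Psi$ solves the same problem with $\partial'^\beta h$ in place of $h$ and with
\[
f=-[\partial'^\beta,\mathbb A]\nabla\Psi,\qquad h_1=-[\partial'^\beta,\nu](e_d\cdot\mathbb A\nabla\Psi)+[\partial'^\beta,\gamma]\cdot\nabla'\Psi .
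\]
We have $\|f\|_0+|h_1|_{-1/2}\le C\|\Psi\|_j$. For $j=1$ this uses the fact that $\mathbb A\nabla\Psi$ is divergence free, so that its normal trace is controlled in $H^{-1/2}$. Recovering the normal derivatives from the equation, we get $\|\Psi\|_{j+1}\le C(\|h\|_{j+1}+\|\Psi\|_j)$, and we conclude by induction.
\end{proof}

The next statement is Alinhac's commutator formula \cite{Alinhac,GW}.

\begin{prop}\label{commutator}
Let $s\geq16$, $m=s-4$ and $\partial=\partial'^\alpha$ with $|\alpha|=s$. Put $f^\sharp=\partial f-\partial X\cdot\nabla^Xf$. If $\|X\|_m+\|f\|_m\le R$, then $(\partial_i^Xf)^\sharp=\partial_i^X(f^\sharp)+\mathcal R$, where $\|\mathcal R\|_0\le C(1+\|X\|_s+\|f\|_s)$ and
\begin{equation}\label{dual}
\Big|\int_DJ\,\mathcal R\,\varphi\Big|\le C\big(1+\|X\|_s+\|f\|_{s-1}\big)\|\varphi\|_1 .
\end{equation}
\end{prop}

\begin{proof}
By the Leibniz and chain rules, $\partial(\partial_i^Xf)=\partial_i^X\partial f-\partial_i^X\partial X\cdot\nabla^Xf+\mathcal R$. This is the stated identity. The remainder is a sum of products of a smooth function of $\nabla X$, of factors $\partial'^\beta\nabla X$, and of one factor $\partial'^\gamma\nabla f$. The orders $|\beta|$ and $|\gamma|$ are at most $s-1$ and add up to $s$. At most one of them exceeds $s/2$, and the other factors are bounded in $W^{1,\infty}$. This gives the first bound. For \eqref{dual}, integrate by parts once, tangentially, in the terms with $|\gamma|=s-1$.
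\end{proof}

The tangential derivatives of a velocity control all its derivatives.

\begin{prop}\label{normalder}
Let $k\ge4$, and let $(X,V)$ be a state with $\|X\|_4+\|V\|_4\le R$. Then
\[
\|V\|_k\le C(R,k)\Big(1+\|X\|_k+\|\omega\|_{k-1}+\sum_{|\alpha|=k}\|\partial'^\alpha V\|_0\Big).
\]
\end{prop}

\begin{proof}
For $i<d$ we have $\partial_dV\cdot\partial_iX=\partial_iV\cdot\partial_dX+\omega_{di}$. The condition $\dv^XV=0$ expresses $\partial_dV\cdot N$ in terms of $\nabla X$ and $\nabla'V$. Since $\partial_1X,\dots,\partial_{d-1}X,N$ form a basis, $\partial_dV$ is a linear function of $(\nabla'V,\omega)$ whose coefficients are smooth functions of $\nabla X$. Differentiate this relation $k-1$ times and argue by induction on the number of normal derivatives. The commutators are bounded by $C(1+\|X\|_k+\|\omega\|_{k-1}+\|V\|_{k-1})$, and $\|V\|_{k-1}$ is absorbed by interpolation.
\end{proof}

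Finally, we recall the classical div--curl estimate \cite{BB,ChS}. Its constant involves only two bounded derivatives of $X$.

\begin{prop}\label{divcurl}
If $\|X\|_4\le R$, and if $z$ is smooth with $z_d=0$ on $\Gamma_b$, then
\[
\|z\|_1\le C(R)\big(\|\dv^Xz\|_0+\|\nabla^Xz-(\nabla^Xz)^T\|_0+|z\cdot N|_{1/2}+\|z\|_0\big).
\]
\end{prop}

\end{document}
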